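# The homology of toroidal Coxeter moduli spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Armstrong, Carr, Devadoss, Engler, Leininger and Manapat computed the Euler characteristics of the minimal blow-ups of the toroidal Coxeter complexes of types Ã, B̃, C̃, D̃. We determine all Betti numbers of these manifolds, for every irreducible affine Weyl group and every translation lattice. For their families Ã, B̃, C̃, and for the adjoint torus of every type, we determine the integral homology. The main step is a vanishing theorem for the poset of even layers of a toric root arrangement.

## 1. Introduction

### The spaces

Let $\Phi\subset V^*$ be a reduced irreducible crystallographic root system of rank $n=\dim V$. Let $\Lambda$ be a finite-index subgroup of the coweight lattice $P^\vee$, and put $T=V/\Lambda$. Each root is a homomorphism $T\to\mathbb R/\mathbb Z$.

A *layer* is a connected component of an intersection of kernels of roots, including $T$ itself. The roots vanishing on a layer $L$ form a root system $\Phi_L$ of rank $\operatorname{codim}L$. Let
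$$\pi:Y\to T$$
be the real blow-up of the layers with $\Phi_L$ irreducible, in increasing order of dimension.

The four toroidal Coxeter moduli spaces of [1] are special cases. For $\tilde A_n$, take $\Lambda=P^\vee$. For $\tilde B_n,\tilde C_n,\tilde D_n$, take $T=(\mathbb R/\mathbb Z)^n$ with the roots $\pm x_a\pm x_b$, together with $\pm x_a$ in type $B$ and $\pm2x_a$ in type $C$.

Put $f=[P^\vee:\Lambda]$, except that we put $f=1$ for this space $\tilde C_n$. Thus $f=1$ for $\tilde A_n,\tilde B_n,\tilde C_n$, and $f=2$ for $\tilde D_n$.

### Previous results

The main enumerative theorem of [1] gives the Euler characteristics of three spherical and four toroidal families.

The spherical half has been superseded. Etingof, Henriques, Kamnitzer and Rains [4] computed the rational cohomology of $\overline{\mathcal M}_{0,n}(\mathbb R)$. Rains [12] computed the integral homology of all real De Concini–Procesi models of linear subspace arrangements. Henderson and Rains [7] made the answer explicit for finite Coxeter groups, and Liu and Peng [9] recently gave a motivic refinement of Rains's theorem.

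These results concern linear arrangements and do not cover $Y$. Work on toric arrangements, such as [3, 6], treats complex models. Mod 2 Betti numbers of real wonderful models follow from standard blow-up formulas (compare [8, 12]). For the rational homology of $Y$, I know of no earlier general result beyond the Euler characteristic.

### New results

Call a root system *even* if all its irreducible components have even rank. Call $L$ even if $\Phi_L$ is. Define $\mu$ on even layers by $\mu(T)=1$ and
$$\sum_{X\supseteq L,\ X\text{ even}}\mu(X)=0\qquad(L\ne T).$$
Define a polynomial $\varphi$ and integers $h_w$ by
$$\varphi(u)=\sum_{L\text{ even}}\mu(L)u^{\dim L},\qquad \varphi(1+z)=\sum_{w=0}^n(-1)^{\lfloor w/2\rfloor}h_wz^{n-w}.$$
Put $h_w=0$ for other $w$. Let $P(t)=\sum b_it^i$ be the rational Poincaré polynomial of $Y$.

**Theorem A.** For every $\Phi$ and $\Lambda$:

1. $b_i=h_{2i-1}+h_{2i}$. In particular, $b_i=0$ for $i>\lceil n/2\rceil$.
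2. The torsion subgroup of $H_*(Y;\mathbb Z[1/f])$ is killed by $2$.
3. If $f=1$, then $H_i(Y;\mathbb Z)\cong\mathbb Z^{b_i}\oplus(\mathbb Z/2)^{c_i}$, where
$$\sum c_it^i=\frac{P_2(t)-P(t)}{1+t}$$
and $P_2$ is the mod 2 Poincaré polynomial, given explicitly in (3) below.

**Theorem B.** For $\tilde A_n$,
$$P(t)=(1+nt)\prod_{0<i<n/2}\bigl(1+(n-2i)^2t\bigr).$$
For $\tilde C_n,\tilde B_n,\tilde D_n$, put $\epsilon=0,1,2$ respectively. Then $P(t)$ is the coefficient of $x^n/n!$ in
$$\Bigl(1-\frac{tx^2}2\Bigr)^{\epsilon}\,\frac{1+\sqrt t\tan\theta}{\cos\theta}\,\exp\frac{\theta}{\sqrt t},\qquad \theta=\tfrac12\arcsin(2x\sqrt t).$$
For the exceptional types with $\Lambda=P^\vee$:

| Type | $P(t)$ |
|---|---|
| $\tilde G_2$ | $1+4t$ |
| $\tilde F_4$ | $1+48t+191t^2$ |
| $\tilde E_6$ | $1+111t+2494t^2+5084t^3$ |
| $\tilde E_7$ | $1+322t+24549t^2+230588t^3+206360t^4$ |
| $\tilde E_8$ | $1+1100t+322112t^2+17485952t^3+90648139t^4$ |

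Setting $t=-1$ recovers the toroidal Euler characteristics of [1] and corrects the one for $\tilde D_n$.

Inverting $f$ cannot be omitted from Theorem A(2). Section 7 shows that $\tilde D_n$ has homology classes of order $4$. For that family we obtain the Betti numbers, the absence of odd torsion, and the number of cyclic 2-primary summands, but not the orders of those summands.

The proof uses the Leray spectral sequence of $\pi$, in the spirit of Totaro [13], with Rains's theorem as local input. The key fact is that rationally only two columns survive.

## 2. Local input

Let $\Psi\subset V^*$ be a root system, not necessarily spanning. A *parabolic* subsystem is the intersection of $\Psi$ with a linear subspace. Let $Y_\Psi$ and $\overline Y_\Psi$ be the closures of the images of the hyperplane complement in
$$V\times\prod_G\mathbb P(V/G^\perp)\qquad\text{and}\qquad\prod_G\mathbb P(V/G^\perp),$$
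where $G$ runs over the irreducible parabolic subsystems.

By [2], $Y_\Psi\to V$ is the minimal blow-up. Its fibre over $v$ is $\overline Y_{\Psi'}$, where $\Psi'$ consists of the roots vanishing at $v$. Near $y\in T$, the map $\pi$ is therefore modelled on $Y_{\Phi_y}\to V$. The layers through $y$ correspond to the parabolic subsystems of $\Phi_y$.

For parabolic $\Psi'\subseteq\Psi$ there is a projection $p_{\Psi'}:\overline Y_\Psi\to\overline Y_{\Psi'}$. The fibre over such a point $v$ gives a section $s_{\Psi'}$, whose homotopy class is independent of $v$ [12, §2]. For $A=\mathbb Z$ or $\mathbb F_2$, put
$$N^q(\Psi;A)=\bigcap_{\Psi'\ne\Psi}\ker s_{\Psi'}^*\subseteq H^q(\overline Y_\Psi;A).$$
We use three published facts.

**(R1)** [12, §2] There is a decomposition
$$H^q(\overline Y_\Psi;A)=\bigoplus_{\Psi'}p_{\Psi'}^*N^q(\Psi';A).$$
It comes from retractions commuting up to homotopy, so it respects reduction mod 2 and the integral Bockstein.

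**(R2)** For the compact model $\overline Y$ of any real building set, Rains's main theorem [12] gives
$$2H_i(\overline Y;\mathbb Z)\cong\bigoplus_U H^{\dim U-i}([0,U]),$$
compatibly with the decomposition dual to (R1). Here $U$ runs over the poset of direct sums of even-dimensional members of the building set. For $U\neq0$, $H^r([0,U])$ means $\tilde H^{r-2}$ of the open interval; for $U=0$ it is $\mathbb Z$ in degree $0$.

For root systems, this is the poset of even parabolic subsystems, and its intervals are Cohen–Macaulay over $\mathbb Z$ [7]. Consequently the torsion of $N^q(\Psi;\mathbb Z)$ is killed by $2$, and this group has positive rank only if $\Psi$ is even of rank $2q$.

**(R3)** [12, §6], [2], [14] The ring $H^*(\overline Y_\Psi;\mathbb F_2)$ is generated by the hyperplane classes $\xi_G$ of the factors $\mathbb P(V/G^\perp)$. Its Poincaré polynomial is
$$\sum_S\prod_{G\in S}\bigl(t+\dots+t^{d(S,G)-1}\bigr).\tag{1}$$
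Here $S$ runs over the *nested sets*: sets of irreducible parabolic subsystems in which any pairwise incomparable members are the components of a parabolic subsystem. The number $d(S,G)$ is the rank of $G$ minus the rank of the union of the members of $S$ properly contained in $G$.

**Lemma 1.** If $\Psi$ is even and nonempty, then $2H_c^*(Y_\Psi;\mathbb Z)=0$.

*Proof.* By the split Künneth formula, we may assume that $\Psi$ is irreducible and spans $V^*$. Regard its building set as lying in $(V\oplus\mathbb R)^*$ and adjoin the whole space. Let $\overline Y^+\subset\mathbb P(V\oplus\mathbb R)\times\overline Y_\Psi$ be the resulting model.

The locus where the last coordinate is nonzero is $Y_\Psi$. Its complement is a section of $\overline Y^+\to\overline Y_\Psi$. Hence
$$H_*(\overline Y^+)=H_*(\overline Y_\Psi)\oplus H_*(\overline Y^+,\overline Y_\Psi).$$
The adjoined space has odd dimension, so the poset in (R2) is unchanged. Thus $2H_*(\overline Y^+)\cong2H_*(\overline Y_\Psi)$. By finite generation, the relative homology is killed by $2$. So is the relative cohomology, which is $H_c^*(Y_\Psi)$. ∎

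## 3. The Leray spectral sequence

Write $A_L$ for the constant sheaf on $L$, extended by zero.

**Lemma 2.** For $A=\mathbb Z,\mathbb F_2$ there are isomorphisms
$$R^q\pi_*A\cong\bigoplus_LN^q(\Phi_L;A)\otimes A_L,\tag{2}$$
compatible with reduction and the Bockstein. Moreover, $R\pi_*\mathbb F_2$ is the direct sum of its shifted cohomology sheaves.

*Proof.* On a thin tubular neighbourhood $U$ of $L$, the roots of $\Phi_L$ lift to real functions vanishing on $L$. These define a map $r:\pi^{-1}U\to\overline Y_{\Phi_L}$. On the fibre over $y\in L$, it is the projection $p_{\Phi_L}$. On a fibre over $U\setminus L$, it factors through some $s_{\Psi'}$ with $\Psi'\ne\Phi_L$.

Thus $r^*$ sends $N^q(\Phi_L;A)$ to sections of $R^q\pi_*A$ supported on $L$. This defines the map (2), which is an isomorphism on stalks by (R1).

Now work mod 2. The class $s_{\Psi'}^*\xi_G$ equals $\xi_G$ if $G\subseteq\Psi'$, and is zero otherwise. By (R1) and (R3), $N^q(\Phi_L;\mathbb F_2)$ therefore has a basis of monomials $\xi_{G_1}\cdots\xi_{G_q}$ in which $\bigcup G_i$ has full rank in $\Phi_L$.

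For such a monomial, let $X_i\supseteq L$ be the layer with root system $G_i$. The space $Y$ maps to the blow-up of $T$ along $X_i$ alone. Pull back the Thom classes of these exceptional divisors and multiply them. Since $L$ is a component of $\bigcap X_i$, the product has a component in
$$H^q_{\pi^{-1}L}(Y;\mathbb F_2)=\operatorname{Hom}\bigl((\mathbb F_2)_L[-q],R\pi_*\mathbb F_2\bigr).$$
It restricts to the given monomial on every fibre over $L$. The sum of these morphisms is a quasi-isomorphism by (R1). ∎

By (R1) and Möbius inversion, the Poincaré polynomial of $N^*(\Psi;\mathbb F_2)$ is the part of (1) in which $\bigcup S$ has full rank. Hence
$$P_2(t)=\sum_L(1+t)^{\dim L}\sum_{\substack{S\text{ nested in }\Phi_L\\ \operatorname{rk}\bigcup S=\operatorname{codim}L}}\ \prod_{G\in S}\bigl(t+\dots+t^{d(S,G)-1}\bigr).\tag{3}$$

Let $U$ be $T$ or a small open ball. The Leray spectral sequence with compact supports is
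$$E_2^{p,q}=\bigoplus_LH_c^p(L\cap U;\mathbb Z)\otimes N^q(\Phi_L;\mathbb Z)\ \Longrightarrow\ H_c^{p+q}(\pi^{-1}U;\mathbb Z).$$
The first tensor factors are free. So the torsion of $E_2$ is killed by $2$, and $2E_2$ is torsion-free.

Reduction and the Bockstein induce morphisms between this spectral sequence and its mod 2 version. On $E_2$, reduction has kernel $2E_2$, and the Bockstein has image the torsion subgroup. The mod 2 sequence degenerates at $E_2$ by Lemma 2. This has two consequences.

**(a)** Every torsion element of $E_2$ is a permanent cycle, represented by a cohomology class killed by $2$.

**(b)** Every element of $E_2$ that becomes a boundary on some page lies in $2E_2$.

For $L$ even of codimension $2q$, let $M_L$ be the quotient of $N^q(\Phi_L;\mathbb Z)$ by its torsion. Orient all layers. For $U=T$, (R2) and Poincaré duality give
$$K^{p,q}:=E_2^{p,q}/\text{torsion}=\bigoplus_{\substack{L\text{ even}\\ \operatorname{codim}L=2q}}M_L\otimes H_j(L;\mathbb Z),\qquad j=n-p-2q.$$

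**Lemma 3.** There are maps $\partial_{L,X}:M_L\to M_X$, for even layers $L\subset X$ with $\dim X=\dim L+2$, with the following properties.

1. Up to a sign depending only on the bidegree, $d_2$ induces $2\delta$ on $K$, where $\delta=\sum\partial_{L,X}\otimes(L\hookrightarrow X)_*$.
2. For every even $L\ne T$, the complex $M(L)=\bigl(\bigoplus_{X\supseteq L,\ X\text{ even}}M_X,\ \partial\bigr)$ is exact.

*Proof.* For every $U$, the differential $d_2$ is induced by the same derived morphism $R^q\pi_*\mathbb Z\to R^{q-1}\pi_*\mathbb Z[2]$. Its component between the free summands of (2) indexed by $L$ and $X$ lies in
$$\operatorname{Hom}(M_L,M_X)\otimes\operatorname{Ext}^2(\mathbb Z_L,\mathbb Z_X)=\operatorname{Hom}(M_L,M_X)\otimes H^2_{L\cap X}(X;\mathbb Z).$$
Here $\dim X=\dim L+2$. If $L\not\subset X$, then $L\cap X$ has codimension at least $3$ in $X$, and the group vanishes.

If $L\subset X$, the last factor is generated by the Thom class. That class induces the Gysin map, which is Poincaré dual to $(L\hookrightarrow X)_*$. For $j=0$ this map is an isomorphism, so (b) shows that its coefficient in $\operatorname{Hom}(M_L,M_X)$ is divisible by $2$. Call the coefficient $2\partial_{L,X}$. This proves the first assertion.

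For the second, let $U$ be a small ball about a generic point of $L$. Then $E_2/\text{torsion}$ is $M(L)$ with differential $2\partial$, and it lies on the line $p+2q=n$. Off this line, $E_2$ is killed by $2$.

For $r\ge3$, either the source or the target of $d_r$ is off the line, so $d_r=0$ by (a) or (b). Thus $E_3=E_\infty$. Since $\pi^{-1}U\cong Y_{\Phi_L}$, Lemma 1 gives $2E_3=0$.

Suppose $z\in M(L)$ and $\partial z=0$. Lift $z$ to $\tilde z\in E_2$. Then $d_2\tilde z$ is torsion and lies in $2E_2$, so it vanishes. Therefore $2\tilde z\in\operatorname{im}d_2$. This gives $2z\in2\operatorname{im}\partial$, and hence $z\in\operatorname{im}\partial$. ∎

Taking Euler characteristics in Lemma 3 gives
$$\operatorname{rank}M_L=(-1)^{\operatorname{codim}L/2}\mu(L).\tag{4}$$

## 4. The vanishing theorem

**Theorem C.** If $k$ is a field in which $f$ is invertible, then $(K\otimes k,\delta)$ is exact at every position $(p,q)$ with $p\ge2$.

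Fix $k$ and $j\ge0$. For a union of layers $A$, define a chain complex
$$\mathcal C_q(A)=\bigoplus_{A\supseteq L_0\supsetneq\dots\supsetneq L_q}H_j(L_q;k).$$
Its differential is the alternating sum of the maps omitting one layer. Omitting $L_q$ uses the inclusion $L_q\subset L_{q-1}$. Let $\mathcal C^{\rm ev}(A)$ be the subcomplex of chains of even layers, and put
$$\mathcal D(A)=\mathcal C(A)/\mathcal C^{\rm ev}(A).$$

We use two formal properties.

*Cones.* If $X$ is a layer, prepending $X$ to chains shows that $\mathcal C(X)\to H_j(X;k)$ is a quasi-isomorphism. If $X$ is even, the same holds for $\mathcal C^{\rm ev}(X)$, so $\mathcal D(X)$ is acyclic.

*Mayer–Vietoris.* Let $A=X_1\cup\dots\cup X_m$ be a union of layers. Each $X_S=\bigcap_{i\in S}X_i$ is a disjoint union of layers. Every layer in $A$ lies in some $X_i$, so the Čech complex of the cover is a resolution, chain by chain. We obtain a spectral sequence
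$$\bigoplus_{|S|=s+1}H_{q-s}\mathcal D(X_S)\ \Longrightarrow\ H_q\mathcal D(A),\tag{5}$$
and likewise for $\mathcal C$.

**Lemma 4.** Let $A$ be the union of all proper layers. The homology of $K\otimes k$ at $(n-j-2q,q)$ is $H_q\bigl(\mathcal C^{\rm ev}(T)/\mathcal C^{\rm ev}(A)\bigr)$.

*Proof.* Consider contravariant functors from the inclusion poset of even layers to abelian groups. Let $Q_X$ be the representable, hence projective, functor whose value at $L$ is $\mathbb Z$ if $L\subseteq X$, and zero otherwise. The complexes
$$\bigoplus_{\operatorname{codim}X=2q}M_X\otimes Q_X\qquad\text{and}\qquad\bigoplus_{T=L_0\supsetneq\dots\supsetneq L_q}Q_{L_q}$$
both resolve the functor with value $\mathbb Z$ at $T$ and zero elsewhere. For the first, this is Lemma 3. The second, evaluated at $L\ne T$, is the augmented chain complex of a poset with least element $L$.

The two resolutions are thus homotopy equivalent. Tensor them over the poset with $L\mapsto H_j(L;k)$. This replaces $Q_X$ by $H_j(X;k)$ and gives the two complexes in the statement. ∎

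A codimension-one layer in a layer $X$ is a level set of a primitive character of $X$. Call the class of that character in $H^1(X;\mathbb Z)$, defined up to sign, its *normal*.

The next lemma is a toric analogue of a theorem of Everitt and Turner [5], and follows their deletion–restriction strategy.

**Lemma 5.** Let $A=X_1\cup\dots\cup X_m$ be a union of distinct codimension-one layers in $X$ whose normals span $H^1(X;k)$. Then
$$H_q\bigl(\mathcal C(X)/\mathcal C(A)\bigr)=0\qquad\text{for }q<\dim X-j.$$

*Proof.* Induct on $d=\dim X$ and then on $m$. The case $d=0$ is trivial.

Suppose $m=d$. The normals define a covering $X\to(S^1)^d$ of degree invertible in $k$. After a translation, the $X_i$ are the preimages of the coordinate subtori. By the two formal properties, the homology in question is that of the complex $\bigoplus_{|S|=q}H_j(X_S;k)$, where $X_\emptyset=X$.

Extend $k$ to its algebraic closure, sum over $j$, and decompose by characters $\chi$ of the deck group. By Künneth, the complex becomes
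$$\bigoplus_\chi\bigotimes_{i=1}^d\bigl[H_*(\mathrm{pt};k)\to H_*(S^1;k_{\chi_i})\bigr].$$
Each factor has one-dimensional homology. It lies at $(q,j)=(0,1)$ if the local system $k_{\chi_i}$ is trivial, and at $(1,0)$ otherwise. So all homology has $q+j=d$.

Suppose $m>d$. Renumber so that the first $m-1$ normals still span, and put $A'=\bigcup_{i<m}X_i$. There is an exact sequence
$$0\to\frac{\mathcal C(X_m)}{\mathcal C(X_m\cap A')}\to\frac{\mathcal C(X)}{\mathcal C(A')}\to\frac{\mathcal C(X)}{\mathcal C(A)}\to0.$$
The first $m-1$ normals restrict to a spanning set of $H^1(X_m;k)$. Each nonzero restriction is a multiple of the normal of a component of $X_m\cap X_i$. Induction therefore applies to the first two complexes, and the long exact sequence finishes the proof. ∎

Let $c(X)$ be the number of components of $\Phi_X$ of odd rank. Note that $c(X)\equiv\operatorname{codim}X\pmod2$.

**Lemma 6.** Let $\Theta$ be a component of $\Phi_X$ of odd rank. Let $X_1,\dots,X_m$ be the components of the sets $X\cap\ker\beta$, where $\beta$ runs over the roots that are nonconstant on $X$ and not orthogonal to $\Theta$. Then:

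1. Every even layer in $X$ lies in some $X_i$.
2. Every component $X'$ of an intersection of the $X_i$ has $c(X')\le c(X)$. Moreover, $c(X_i)\le c(X)-1$.
3. The normals of the $X_i$ span $H^1(X;k)$.

*Proof.* (1) Let $L\subseteq X$ be even. The component of $\Phi_L$ containing $\Theta$ is strictly larger than $\Theta$. Being irreducible, it contains a root $\beta\notin\Theta$ not orthogonal to $\Theta$. Then $\beta\notin\Phi_X$. Since $\beta$ vanishes on $L$, it is nonconstant on $X$.

(2) The span of $\Phi_{X'}$ is generated by $\Phi_X$ and some roots not orthogonal to $\Theta$. These extra roots lie in the component of $\Phi_{X'}$ containing $\Theta$. Every other component is therefore spanned by roots of $\Phi_X$. Since $\Phi_{X'}\cap\operatorname{span}\Phi_X=\Phi_X$, it is a component of $\Phi_X$ other than $\Theta$. Thus $c(X')\le c(X)$. For $X'=X_i$, parity makes the inequality strict.

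(3) Let $Q'$ be the group generated by all roots not orthogonal to $\Theta$. Suppose a root $\gamma\perp\Theta$ is not orthogonal to one of these roots $\beta$. Then one of $\beta\pm\gamma$ is a root not orthogonal to $\Theta$, so $\gamma\in Q'$. Hence every root lies in $Q'$ or is orthogonal to $Q'$. By irreducibility, $Q'$ is the root lattice.

The root lattice has index $[P^\vee:\Lambda]$ in $H^1(T;\mathbb Z)$, which surjects onto $H^1(X;\mathbb Z)$. Each nonzero restriction of a generator of $Q'$ is a multiple of one of our normals. This proves (3) whenever the index is invertible in $k$.

It remains to treat $\tilde C_n$. Here $X$ has coordinates $y_1,\dots,y_d$ such that each $x_a$ restricts to $0$, $\frac12$, or some $\pm y_i$. If $\Theta$ belongs to a block of constant coordinates, the roots $x_a-x_b$ with $a$ in that block give all the normals $y_i$. Otherwise $\Theta$ belongs to the block of, say, $y_1$. The roots $2x_a$ and $x_a\pm x_b$, with $a$ in that block and $b$ outside it, give the normals $y_1$ and $y_1\pm y_i$ for $i>1$. In both cases the normals span over $\mathbb Z$. ∎

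**Lemma 7.** For every layer $X$, we have $H_q\mathcal D(X)=0$ whenever $2q\le\dim X-j-c(X)$.

*Proof.* Induct on $\dim X$, and fix such a $q\ge0$. If $c(X)=0$, then $\mathcal D(X)$ is acyclic. Otherwise take $A=\bigcup X_i$ from Lemma 6. Part (1) gives $\mathcal C^{\rm ev}(A)=\mathcal C^{\rm ev}(X)$, and hence an exact sequence
$$0\to\mathcal D(A)\to\mathcal D(X)\to\mathcal C(X)/\mathcal C(A)\to0.$$
Since $q<\dim X-j$, the last complex has $H_q=0$ by Lemma 5 and part (3).

Apply (5) to $A$. Let $X'$ be a component of an $(s+1)$-fold intersection. We claim that
$$\dim X'-c(X')\ge\dim X-c(X)-2s.$$
For $s=0$, the dimension drops by one and $c$ drops by at least one. For $s\ge1$, the dimension drops by at most $s+1\le2s$, and $c$ does not increase.

It follows that $2(q-s)\le\dim X'-j-c(X')$, so $H_{q-s}\mathcal D(X')=0$ by induction. Therefore $H_q\mathcal D(A)=0$. ∎

*Proof of Theorem C.* Let $2q\le n-j-2$, and let $A$ be the union of all codimension-one layers. A component $X'$ of an $(s+1)$-fold intersection satisfies $c(X')\le\operatorname{codim}X'\le s+1$. Thus
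$$2(q-s)\le n-j-2(s+1)\le\dim X'-j-c(X').$$
Lemma 7 and (5) give $H_q\mathcal D(A)=0$.

The normals of the codimension-one layers span $H^1(T;k)$: they generate a lattice containing the roots, and for $\tilde C_n$ they include every $x_a$. So Lemma 5 gives $H_q(\mathcal C(T)/\mathcal C(A))=0$. Together these imply $H_q(\mathcal C(T)/\mathcal C^{\rm ev}(A))=0$.

Since $T$ is even, $\mathcal C^{\rm ev}(T)\to\mathcal C(T)$ is a quasi-isomorphism. Lemma 4 completes the proof. ∎

## 5. Proof of Theorem A

Take $U=T$ and tensor the spectral sequences with $R=\mathbb Z[1/f]$. Theorem C holds over every residue field of $R$. By universal coefficients and finite generation, $(K\otimes R,\delta)$ is exact for $p\ge2$.

We first show that
$$\ker d_2\cap2E_2^{p,q}=\operatorname{im}d_2\qquad(p\ge2).\tag{6}$$
One inclusion is (b). For the other, suppose $d_2(2y)=0$. The image of $y$ in $K$ is a $\delta$-cycle, hence a $\delta$-boundary. Thus $2y-d_2z$ is torsion for some $z$. It also lies in $2E_2$, so it is zero.

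Every higher differential lands in a column with $p\ge3$. So (b) and (6) give $E_3=E_\infty$.

**Betti numbers.** Rationally, $E_3^{p,q}=0$ for $p\ge2$. The differential $d_2$ preserves $w=p+2q$. Hence the weight-$w$ complex has homology only at $q=\lfloor w/2\rfloor$, in total degree $\lceil w/2\rceil$. By (4), its Euler characteristic with respect to $q$ is
$$\sum_{L\text{ even}}\mu(L)\binom{\dim L}{n-w}=[z^{n-w}]\varphi(1+z).$$
Its homology therefore has dimension $h_w$. This proves (1).

**Torsion.** Let $F^\bullet$ be the Leray filtration of $H^*(Y;R)$. By (6), reduction mod 2 is injective on $E_\infty^{p,q}$ for $p\ge2$. It is therefore injective on $F^2$, so $2F^2=0$. (If $f$ is even, this says $F^2=0$.)

For $p=0,1$ there are no incoming differentials, so $E_\infty^{p,q}\subseteq E_2^{p,q}$. Let $\eta$ be a torsion class. Its term in column $0$ is torsion in $E_2$. By (a), we can subtract a class killed by $2$ to move $\eta$ into $F^1$. Repeating in column $1$ moves it into $F^2$. Hence $2\eta=0$.

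Universal coefficients now give (2). Together with formula (3), they also give the last assertion. ∎

## 6. Proof of Theorem B

The number $\mu(L)$ depends only on the type of $\Phi_L$ and is multiplicative over components. We write it as $\mu(\Phi_L)$, and set $\mu(\Psi)=0$ when $\Psi$ is not even. These local numbers also occur in [4, 7]. We rederive those we need.

### Type $\tilde A$

Layers are set partitions of $\{1,\dots,n+1\}$. A layer is even exactly when all its blocks have odd size. Its dimension is the number of blocks minus one.

Put $a_0(x)=\sum_{m\text{ odd}}\mu(A_{m-1})x^m/m!$. The recursion for $\mu$ says that $\sinh a_0=x$. By the exponential formula,
$$1+\sum_{n\ge0}u\,\varphi_n(u)\frac{x^{n+1}}{(n+1)!}=\exp(u\operatorname{arcsinh}x).$$
The right side satisfies $(1+x^2)g''+xg'=u^2g$. Thus $\varphi_0=1$, $\varphi_1=u$, and $\varphi_n=(u^2-(n-1)^2)\varphi_{n-2}$. It follows that
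$$\varphi_n(1+z)=(z+n)\prod_{i=1}^{n-1}(z+n-2i).$$
Pair the factors $i$ and $n-i$. Then $h_{2q}$ is the $q$th elementary symmetric function of the numbers $(n-2i)^2$ with $0<i<n/2$, and $h_{2q+1}=nh_{2q}$. Theorem A gives the product formula.

### Types $\tilde B,\tilde C,\tilde D$

A layer has a block of coordinates equal to $0$, a block equal to $\frac12$, and free blocks whose coordinates agree up to sign. Its dimension is the number of free blocks.

A free block of size $m$ has type $A_{m-1}$ and admits $2^{m-1}$ sign choices. So the series for one free block is $a=\frac12\operatorname{arcsinh}2x$.

Of the two constant blocks, $\epsilon$ have type $D$ and the others have type $B$ or $C$. Put
$$Z_B=\sum_{m\text{ even}}\mu(B_m)\frac{x^m}{m!},\qquad Z_D=\sum_{m\text{ even}}\mu(D_m)\frac{x^m}{m!}.$$
The recursion for $\mu$ gives
$$Z_B\cosh a=1,\qquad Z_D\cosh a=1+x^2/2.$$
The extra term occurs because $D_2=A_1\times A_1$ is not even. Therefore
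$$\sum_n\varphi_n(u)\frac{x^n}{n!}=(1+x^2/2)^\epsilon\operatorname{sech}^2(a)\,e^{ua}.\tag{7}$$
At $u=1+z$ this equals
$$(1+x^2/2)^\epsilon\operatorname{sech}(a)\,(1+\tanh a)\,e^{za}.$$
In the factor $1+\tanh a$, the summand $1$ gives the terms $x^nz^{n-w}$ with $w$ even. The summand $\tanh a$ gives those with $w$ odd.

Put $s=i\sqrt t$, substitute $x\mapsto sx$ and $z\mapsto1/s$, and multiply the odd part by $t/s$. This sends $x^nz^{n-w}$ to $(-1)^{\lfloor w/2\rfloor}t^{\lceil w/2\rceil}x^n$, as Theorem A requires. It also sends $a$ to $i\theta$, which gives the stated series.

### Exceptional types

Let $\nu(\Psi)$ be the sum of $\mu$ over the zero-dimensional layers of the adjoint torus of $\Psi$. It is multiplicative and vanishes unless $\Psi$ is even.

For parabolic $\Psi\subseteq\Phi$ we have $\mathbb Z\Phi\cap\operatorname{span}\Psi=\mathbb Z\Psi$. So the layers parallel to $\Psi^\perp$ correspond to the zero-dimensional layers of that adjoint torus, and
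$$\varphi(u)=\sum_{\Psi\text{ even parabolic}}\nu(\Psi)u^{n-\operatorname{rk}\Psi}.$$
For irreducible $\Psi$, counting corners of alcoves (compare Moci [10]) gives
$$\nu(\Psi)=\frac{|W(\Psi)|}{\det\operatorname{Cartan}(\Psi)}\sum_v\frac{\mu(\Psi_v)}{|W(\Psi_v)|},\tag{8}$$
where $\Psi_v$ is obtained by deleting the vertex $v$ from the affine Dynkin diagram.

The numbers of nonempty proper even parabolic subsystems are as follows [11, Appendix C].

| | Rank 2 | Rank 4 | Rank 6 |
|---|---|---|---|
| $F_4$ | $32A_2,\ 18B_2$ | | |
| $E_6$ | $120A_2$ | $120A_2^2,\ 216A_4,\ 45D_4$ | |
| $E_7$ | $336A_2$ | $3360A_2^2,\ 2016A_4,\ 315D_4$ | $2016A_2A_4,\ 288A_6,\ 63D_6,\ 28E_6$ |
| $E_8$ | $1120A_2$ | $67200A_2^2,\ 24192A_4,\ 3150D_4$ | $241920A_2A_4,\ 50400A_2D_4,\ 34560A_6,\ 3780D_6,\ 1120E_6$ |

Irreducible systems of rank two have $\mu=-1$. The series above give
$$\mu(A_4)=9,\quad\mu(A_6)=-225,\quad\mu(A_8)=11025,\quad\mu(B_4)=21,$$
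$$\mu(D_4)=15,\quad\mu(D_6)=-1170,\quad\mu(D_8)=183645.$$
The table and the recursion then give $\mu(F_4)=49$, $\mu(E_6)=-2620$ and $\mu(E_8)=17735221$.

By (8), $\nu=\mu$ for $A_m,B_2,D_4,D_6$, while
$$\begin{aligned}
\nu(G_2)&=\mu(G_2)+2\mu(A_2)=-3,\\
\nu(F_4)&=\mu(F_4)+3\mu(B_4)+32\mu(A_2^2)=144,\\
\nu(E_6)&=\mu(E_6)+80\mu(A_2^3)=-2700,\\
\nu(E_8)&=\mu(E_8)+135\mu(D_8)+1920\mu(A_8)+48384\mu(A_4^2)+2240\mu(A_2E_6)\\&=73483200.
\end{aligned}$$
Hence
$$\begin{aligned}
\varphi_{G_2}&=u^2-3,\\
\varphi_{F_4}&=u^4-50u^2+144,\\
\varphi_{E_6}&=u^6-120u^4+2739u^2-2700,\\
\varphi_{E_7}&=u^7-336u^5+26229u^3-232254u,\\
\varphi_{E_8}&=u^8-1120u^6+332178u^4-18155880u^2+73483200.
\end{aligned}$$
Expanding at $u=1+z$ gives the table in Theorem B. ∎

## 7. Euler characteristics and sharpness

Theorem A gives $\chi(Y)=\varphi(0)$. We have $\operatorname{sech}^2a=\sum_m(-1)^m\mathrm{Cat}_mx^{2m}$, where $\mathrm{Cat}_m$ is the Catalan number. So (7) yields
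$$\chi(\tilde D_{2m})=(-1)^m(2m)!\left(\mathrm{Cat}_m-\mathrm{Cat}_{m-1}+\tfrac14\mathrm{Cat}_{m-2}\right).$$
This corrects the $\tilde D_n$ formula in the arXiv version of [1], which gives $51/2$ at $n=4$. Our value is $30$. It agrees with a direct count: that space has $96$ tiles, each with $f$-vector $(65,130,84,19,1)$, so
$$\chi=96\left(\tfrac{65}{16}-\tfrac{130}8+\tfrac{84}4-\tfrac{19}2+1\right)=30.$$

For the models $\overline Y_\Psi$ of finite root systems, all torsion is killed by $2$. On a torus, primes dividing $f$ can produce more.

**Proposition D.** For $\tilde D_n$ with $n\ge4$, the group $H_1(Y;\mathbb Z)$ has an element of order $4$. For $\Phi=A_4$ with $\Lambda$ the coroot lattice, it has an element of order $5$.

*Proof.* For even $L$ of codimension two, $\partial_{L,T}$ is an isomorphism by Lemma 3. Hence $H^2(Y;\mathbb Z)$ contains
$$E_\infty^{2,0}=H^2(T;\mathbb Z)\big/\bigl\langle\,2[L]:L\text{ even of codimension }2\,\bigr\rangle.$$
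This group is finite by Theorem C.

For $\tilde D_n$, each $[L]$ has the form $\pm x_ax_b\pm x_ax_c\pm x_bx_c$. Send $x_1x_b$ to $1\in\mathbb Z/4$ for every $b>1$, and send the other basis monomials to zero. Each $[L]$ has even image, so $E_\infty^{2,0}$ surjects onto $\mathbb Z/4$.

For $A_4$, the group $H^1(T;\mathbb Z)$ is the weight lattice. The common kernel of an $A_2$ subsystem is connected, so each $[L]$ is a product of two roots. These products lie in the exterior square of the root lattice, which has index $5^3$ in $H^2(T;\mathbb Z)$.

In both cases the result follows because $H^2(Y;\mathbb Z)$ and $H_1(Y;\mathbb Z)$ have isomorphic torsion subgroups. ∎
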